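\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\SZ}{\mathcal{S}_{\bf Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{example}{\par\smallskip\noindent\textbf{Example.}\ }{\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Plethysms and the switching of power sums\\ in the Homfly skein of a surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
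\end{center}

\begin{abstract}
Morton and Manch\'on showed that decorating a torus pattern in the Homfly skein of the annulus amounts to a twisted plethysm. They deduced that unlinking a meridian decorated by the power sum $P_N$ from a core decorated by $P_M$ produces $s^{MN}-s^{-MN}$ times a single curve decorated by $P_{\gcd(M,N)}$. We show that this relation holds at every crossing between two components of a link in any oriented $3$-manifold, for all $M$ and $N$, once we add correction terms formed by plethysm from integral combinations of diagrams. A correction is needed exactly when $M,N\ge2$. For $M=N=p$ prime it is divisible by $[p]^2$, and this is best possible.

The relation comes from an integrality theorem for the plethystic logarithm of any decorated link, with values in the skein of any compact oriented surface. The case of the disc contains the framed LMOV conjecture, recently proved by Liu, Peng and Zhu.
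\end{abstract}

\section{Introduction}

The Homfly skein $\CC$ of the annulus holds the patterns with which the components of a framed link can be decorated. Its subalgebra $\CC_+$ is a copy of the ring of symmetric functions, and in several respects the power sums $P_m\in\CC_+$ behave like undecorated curves. Morton and Manch\'on \cite{MM} proved that the $(m,n)$ torus knot pattern $T_m^n$ satisfies
\begin{equation}\label{cable}
T_m^n*Q=\tau^{n/m}(Q[P_m])
\end{equation}
for $Q\in\CC_+$, where $\tau$ is the framing change map and $Q[P_m]$ is a plethysm. Writing $\{n\}=s^n-s^{-n}$, they deduced that
\begin{equation}\label{hopf}
\Delta_{P_N}(P_M)=\{MN\}\,T_m^n*P_d,\qquad d=\gcd(M,N),\ M=md,\ N=nd.
\end{equation}
The left-hand side is a core curve decorated by $P_M$ and encircled by a meridian decorated by $P_N$, minus the same two curves unlinked. So (\ref{hopf}) is a switch and smooth relation for power sums at one particular crossing. They noted the lack of any such method for general diagrams.

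Morton and Samuelson \cite{MS} later proved that (\ref{hopf}) already holds in the skein of the torus, where it is one of the relations in a presentation of that algebra. For links in $S^3$, Chen, Liu, Peng and Zhu \cite{CLPZ} conjectured that when $M=N$ is prime a version of it survives at every crossing as a congruence. Their motive was the integrality conjecture of Labastida, Mari\~no, Ooguri and Vafa (LMOV) \cite{OV,LMV}, treated for zero framing in \cite{LP}. Liu, Peng and Zhu \cite{LPZ} have now established local congruences of this kind, at a root of unity, for all $M=N$. They use them to prove the LMOV conjecture for the polynomial invariants of framed links in $S^3$.

Here we find what becomes of (\ref{cable}) and (\ref{hopf}) for arbitrary diagrams and arbitrary $M$ and $N$, as equations in the skein. Put $z=\{1\}$ and $\an{n}=(-1)^{n-1}\{n\}$. Call a combination of links \emph{integral} if each link with $l$ components has its coefficient in $z^l{\bf Z}[v^{\pm1},z^2]$. Suppose that $L_+$ and $L_-$ differ at a crossing between two components, in any oriented $3$-manifold. These components lie in a thickened torus with one hole, which contains a simple $(m,n)$ curve $\gamma_{m,n}$. Theorem \ref{switch} states that
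\begin{multline}\label{main}
L_+*(P_M,P_N)-L_-*(P_M,P_N)\\
=\{MN\}\,\gamma_{m,n}*P_d+\sum_{e\mid d}e\,\frac{\an{M}\an{N}}{\{e\}^2}\,\psi_e(E_{M/e,N/e}),
\end{multline}
where $\psi_e$ is plethysm with $P_e$ and the elements $E_{M,N}$ are universal and integral. When the hole can be filled the sum disappears, leaving (\ref{hopf}). In general it cannot be dropped, since $E_{M,N}=0$ only when $M=1$ or $N=1$. Theorem \ref{self} is the corresponding formula for a self-crossing.

Both follow from our main result, theorem \ref{admissible}. We give the skein of any compact oriented surface the structure of a ring of symmetric functions, and call a formal series \emph{admissible} if $z^2$ times its plethystic logarithm is integral. The theorem says that \emph{any link on any surface, decorated by an admissible series, is again admissible}. In the annulus it gives a plethystic expansion for every pattern, in the role played by (\ref{cable}) for torus patterns. In the disc it contains the framed LMOV theorem of \cite{LPZ}.

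It also bears on the multi-cover skein relations of Ekholm, Kucharski and Longhi \cite{EKL}, who asked whether these extend to curves of higher genus. Nakamura \cite{Nak} and Hu \cite{Hu} proved the relation in the Homfly skein for a crossing between two different discs. Corollary \ref{product} shows that a relation with integer exponents exists for every genus and every crossing, self-crossings included.

Several ingredients are due to others. The two congruences in lemma \ref{local}(b),(c) are equivalent to the local identities of \cite{LPZ}; we give a short new proof, from an identity in the Hecke algebra. The scheme of combining such congruences with cumulants, M\"obius inversion and control of denominators is used for polynomial invariants in \cite{LPZ}. The word admissible comes from the related notions of Kontsevich and Soibelman \cite{KS} and Mellit \cite{Mel}. We use (\ref{cable}) and the torus relation of \cite{MS} as inputs, and do not reprove them.

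\subsection*{The organisation of the paper}

Section \ref{skein} sets up the skein of a surface and a basis of decorated geodesics. Section \ref{pleth} introduces plethysms and gives a test for admissibility at each root of unity.

Section \ref{hecke} compares the positive and negative crossings of two $k$-string cables in the Hecke algebra. In section \ref{cong} this shows that decoration by $P_k$ agrees with plethysm to second order at a primitive $k$th root of unity.

Section \ref{decor} proves the main theorem, and section \ref{switching} derives (\ref{main}) and its sharpness. Section \ref{examples} gives examples.

\section{Homfly skein theory}\label{skein}

We take coefficients in $\Lambda={\bf Q}(s)[v^{\pm1}]$ and write $[n]=\{n\}/z$. The skein of an oriented $3$-manifold consists of linear combinations of framed oriented links, the empty link included, subject to three relations: $L_+-L_-=zL_0$, a positive curl is a factor $v^{-1}$, and a split trivial circle is a factor $\delta=(v^{-1}-v)/z$. For a compact connected oriented surface $F$ we write $\Sk(F)$ for the skein of $F\times I$, and use diagrams with the blackboard framing. The result of decorating the $r$ components of $L$ by $Y\in\CC^{\otimes r}$ is $L*Y$.

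We recall some facts from \cite{Tur,Mor,MM}. The algebra $\CC$ is freely generated by the closures $A_m$ of the braids $\sigma_{m-1}\cdots\sigma_1$ and their reverses $A_m^*$. The $A_m$ generate $\CC_+$, in which $Q_\lambda$ represents the Schur function $s_\lambda$, and
\begin{equation}\label{AP}
1+z\sum_{m\ge1}A_mt^m=\exp\sum_{m\ge1}\frac{\{m\}}{m}P_mt^m.
\end{equation}
The element $X_m=[m]P_m$ is a sum of $m$ closed $m$-braids, each with one component. A trivial circle decorated by $P_m$ has the value $(v^{-m}-v^m)/\{m\}$.

We also use \emph{Morton's relation} \cite[theorem 4.2]{Mor}. At a crossing between an undecorated string and a component $K$ decorated by $P_m$, the difference $L_+-L_-$ is $\{m\}$ times the diagram in which $K$ is deleted and the string makes $m$ circuits along it.

Put $R={\bf Z}[v^{\pm1},z^2]$, and $\check L=z^lL$ for a link with $l$ components. Then
\begin{equation}\label{normal}
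\check L_+-\check L_-=\begin{cases}\check L_0&\text{at a self-crossing,}\\ z^2\check L_0&\text{at a crossing of two components,}\end{cases}
\end{equation}
and a split trivial circle multiplies $\check L$ by $v^{-1}-v$. The integral elements of $\Sk(F)$ form the $R$-span $\SZ(F)$ of the $\check L$.

\subsection{Standard links}

If $F$ is not a disc or a sphere, give it a metric of curvature $0$ or $-1$ with convex boundary. Choose one class $\gamma$ from each inverse pair of free homotopy classes which are essential and not proper powers. Choose a knot $K_\gamma$ projecting to a closed geodesic in this class, with different $K_\gamma$ in disjoint horizontal slices of $F\times I$.

A \emph{standard link} is given by decorating finitely many $K_\gamma$ with monomials in the $A_m$ and $A_m^*$. There is one standard link for each finite multiset of essential free homotopy classes. For the disc and sphere there is only the empty link.

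\begin{lemma}\label{reduce}
A diagram on $F$ with $c$ crossings can be turned into a standard link by isotopies, changes of framing, deletions of split trivial circles, and switches of crossings in diagrams with at most $c$ crossings.
\end{lemma}

\begin{proof}
We use the following result of Hass and Scott \cite{HS}; see also \cite{dGS}. A finite system of closed curves in general position can be deformed by isotopies and flat Reidemeister moves, never increasing the number of crossings, until each curve lies in a small disc or runs as close as we please to a closed geodesic. Each move becomes an isotopy or a framing change once the crossings involved have been suitably switched.

A component in a small disc, or any component if $F$ is a disc or sphere, can be switched into a split trivial circle and deleted. The curves near the geodesic of $\gamma$ lift to a solid torus around $K_\gamma$, so further switches carry the link into these solid tori. (If $F$ is flat, curves near parallel geodesics lie in one annulus, which serves instead.)

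In each solid torus, switch crossings so that the components lie at different heights and each is descending or ascending from its outermost point. As in \cite{Tur}, one of the two choices gives $A_m$ or $A_m^*$, up to framing.
\end{proof}

\begin{theorem}\label{basis}
The elements $\check S$, for $S$ standard, form a basis of $\Sk(F)$ over $\Lambda$ and of $\SZ(F)$ over $R$.
\end{theorem}

\begin{proof}
They span, by lemma \ref{reduce}, equation (\ref{normal}) and induction on the number of crossings.

For independence we use Przytycki's theorem \cite{Prz}; see also \cite{Lie}. It gives a basis of $\Sk(F)$ consisting of one link $B_{\bf c}$ for each multiset ${\bf c}$ of essential classes, in which every link has coefficients in ${\bf Z}[v^{\pm1},z,\delta]$. Put $v=1$ and then $z=0$ in these coefficients. The result is unaffected by switches and framing changes, so it is the same for $B_{\bf c}$ as for the standard link of ${\bf c}$. The coefficient matrix of any finite set of standard links therefore has a non-zero maximal minor.
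\end{proof}

Thus $\Sk(F)=\bigotimes_\gamma\CC$, and this gives $\Sk(F)$ a commutative product. All products, exponentials and logarithms below use this product, except in corollary \ref{product}. The subring $\SZ(F)$ is the polynomial ring over $R$ on the copies of $zA_m$ and $zA_m^*$.

\section{Plethysms and admissible series}\label{pleth}

Everything in this section applies equally to $\Sk(F)$ and to $\CC^{\otimes r}$. Let $x=(x_1,x_2,\dots)$ be finitely many formal variables. For $k\ge1$ define a ring endomorphism $\psi_k$ of $\Sk(F)[[x]]$ by $P_m\mapsto P_{km}$ and $P_m^*\mapsto P_{km}^*$ in each factor $\CC$, together with
\[
\psi_k(s)=(-1)^{k-1}s^k,\qquad \psi_k(v)=(-1)^{k-1}v^k,\qquad \psi_k(x_i)=x_i^k.
\]
This is plethysm with $P_k$, where $-s$ and $-v$ count as monomials. We have $\psi_j\psi_k=\psi_{jk}$ and $\psi_k(z)=\an{k}$. For a symmetric function $g$, the plethysm $g[f]$ is given by substituting $\psi_k(f)$ for the $k$th power sum. Equation (\ref{AP}) says that $zA_m=e_m[zP_1]$.

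For $f$ without constant term in $x$, and $\Omega$ with constant term $1$, put
\[
\Exp f=\exp\sum_{k\ge1}\frac{\psi_k(f)}{k}=\sum_{n\ge0}h_n[f],\qquad
\Log\Omega=\sum_{k\ge1}\frac{\mu(k)}{k}\,\psi_k(\log\Omega),
\]
where $\mu$ is the M\"obius function. These maps are mutually inverse. We call $\Omega$ \emph{admissible} if $z^2\Log\Omega$ has all its coefficients in $\SZ(F)$.

Let $R'$ be $R$ with all the $\{n\}^2$ inverted. Note that $\{n\}^2$ is a monic polynomial in $z^2$.

\begin{lemma}\label{lambda}
The rings $\SZ(F)$ and $R'\SZ(F)$ are closed under all plethysms $f\mapsto h_n[f]$. Hence $\psi_k$, $\Exp$ and $\Log$ preserve series with coefficients in either ring.
\end{lemma}

\begin{proof}
The plethysms of a sum, difference or product are integer polynomials in the plethysms of its terms \cite{Mac}, so it is enough to check ring generators. The claim is clear for $-v^{\pm1}$ and for $e_m[zP_1]$. For $z^2$ we have
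\[
\sum_n h_n[z^2]t^n=\frac{(1-t)^2}{(1-t)^2-z^2t}.
\]
With $q=s^2$ we have $\{j\}^{-2}=q^j/(1-q^j)^2$ and $h_n[1/(1-q^j)]=\prod_{i\le n}(1-q^{ij})^{-1}$. So $h_n[\{j\}^{-2}]$ is an integer Laurent polynomial in $q$ divided by factors $1-q^i$. It is unchanged by $q\mapsto q^{-1}$, and so lies in $R'$.
\end{proof}

Let $\OO_k\subset\Lambda$ be the ring of elements having no pole where $s^2$ is a primitive $k$th root of unity. An element of $\Sk(F)$ is \emph{$k$-regular} if it lies in $\OO_k\SZ(F)$. We write $\equiv_k$ for congruence modulo $k$-regular elements, coefficient by coefficient in $x$.

For $k\ge2$, $z$ is a unit of $\OO_k$. The $k$-regular elements are then just the $\OO_k$-combinations of links, and we use this as the definition in any $3$-manifold. The element $\an{n}P_n=\pm zX_n$ is always $k$-regular, and $\{n\}$ is a unit of $\OO_k$ when $k\nmid n$.

\begin{lemma}\label{test}
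A series $\Omega=\exp f$ is admissible if and only if
\begin{enumerate}
\item[(a)] its coefficients lie in $R'\SZ(F)$,
\item[(b)] $z^2f$ is $1$-regular, and
\item[(c)] $f\equiv_k\psi_k(f)/k$ for every $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=z^2\Log\Omega$, so that $f=\sum_n\psi_n(W)/(n\{n\}^2)$. If $W$ is integral then (a) and (b) follow from lemma \ref{lambda}. So does (c), because $f-\psi_k(f)/k$ is the sum of the terms with $k\nmid n$.

Conversely, (a) shows that $W$ has coefficients in $R'\SZ(F)$. Since the denominators are monic, an element of $R'$ which lies in every $\OO_k$ lies in $R$. It is therefore enough to show that $W$ is $k$-regular for each $k$.

The map $\psi_j$ takes $k'$-regular elements to $k$-regular ones, where $k'=k/\gcd(j,k)$. For $k=1$ it follows from (b) that each $z^2\psi_j(f)=[j]^{-2}\psi_j(z^2f)$ is $1$-regular, and hence so is $W$. For $k\ge2$ apply $\psi_j$ to the congruence (c) for $k'$, which is trivial if $k'=1$. This gives
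\[
\psi_j(f)/j\equiv_k\psi_n(f)/n,\qquad n=\operatorname{lcm}(j,k).
\]
Choose a prime $p\mid k$. If $p\nmid j$ then $j$ and $pj$ give the same $n$, so their terms in $\Log\Omega$ cancel modulo $k$-regular elements. Thus $\Log\Omega\equiv_k0$.
\end{proof}

\section{Cabled crossings in the Hecke algebra}\label{hecke}

The Hecke algebra $H_n$ has a basis of positive permutation braids $\omega_\pi$. Let $\tr$ be the coefficient of the identity braid. We use the following standard facts \cite{GP}. The basis $\{\omega_{\pi^{-1}}\}$ is dual to $\{\omega_\pi\}$ for $\tr$, and in terms of the irreducible characters
\[
\tr=\sum_{\lambda\vdash n}\chi_\lambda/g_\lambda,\qquad g_\lambda=s^{c(\lambda)}\prod_{u\in\lambda}[hl(u)],
\]
where $c(\lambda)$ is the sum of the contents of the cells and $hl$ is the hook length. With matrix units $e_{ij}^\lambda$,
\begin{equation}\label{casimir}
C:=\sum_\pi\omega_\pi\otimes\omega_{\pi^{-1}}=\sum_\lambda g_\lambda\sum_{i,j}e^\lambda_{ij}\otimes e^\lambda_{ji}.
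\end{equation}
In particular $(y\otimes y')C=C(y'\otimes y)$.

The closure of $y\in H_n$ in $\CC$ is $\sum\chi_\lambda(y)Q_\lambda$, and the full twist braid $D$ acts on the block $\lambda$ by $s^{2c(\lambda)}$ \cite{AM}. The mirror map, written with a bar, switches all crossings, inverts $s$ and $v$, and fixes each $Q_\lambda$. Since $\overline g_\lambda=s^{-2c(\lambda)}g_\lambda$ we have
\begin{equation}\label{mirror}
\overline C=(D^{-1}\otimes1)\,C.
\end{equation}

Put $\phi_n=P_n/\an{n}$, and let $\zz_\nu$ be the order of the centraliser of a permutation of cycle type $\nu$. The Cauchy identity and the hook formula \cite[I.3, example 2]{Mac} give
\begin{equation}\label{Psi}
\Psi_n:=h_n[P_1/z]=\sum_{\nu\vdash n}\frac{\phi_{\nu_1}\phi_{\nu_2}\cdots}{\zz_\nu}=z^{-n}\sum_{\lambda\vdash n}\frac{Q_\lambda}{g_\lambda}.
\end{equation}
Choose $\eta_n\in H_n$ with closure $\Psi_n$. Then $\chi_\lambda(\eta_n)=z^{-n}/g_\lambda$, and (\ref{casimir}) gives
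\begin{equation}\label{eta}
\sum_\pi\omega_\pi\eta_n\omega_{\pi^{-1}}=z^{-n}.
\end{equation}

Fix $k\ge2$. For $n<k$ the element $\phi_n=\pm zX_n/\{n\}^2$ is an $\OO_k$-combination of closed braids, and so we may choose $\eta_n$ with coefficients in $\OO_k$. Then $z^n\sum\omega_\pi\eta_n\otimes\omega_{\pi^{-1}}$ is a separability idempotent. Thus $H_n$ is separable over $\OO_k$ for $n<k$. Equation (\ref{Psi}) also shows that
\begin{equation}\label{Psik}
\Psi_k\equiv_k\phi_k/k.
\end{equation}

Let $\AAA=H_k\otimes H_k\subset H_{2k}$, and let $\beta\in H_{2k}$ be the $k$-cable of a positive crossing. Its mirror image is $\beta^{-1}$. For $\xi\in H_{2k}$ define the \emph{norm}
\[
\NN(\xi)=\sum_{\pi,\rho\in S_k}(\omega_\rho\otimes\omega_\pi)\,\xi\,(\omega_{\pi^{-1}}\otimes\omega_{\rho^{-1}}).
\]

\begin{theorem}\label{crossing}
There is an element $\xi\in H_{2k}$, with coefficients in $\OO_k$, such that
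\[
\beta-\beta^{-1}=z^kC+\NN(\xi).
\]
\end{theorem}

\begin{proof}
Work over $\OO_k$. Make $H_{2k}$ an $\AAA$-bimodule, with the usual right action and with $y\otimes y'$ acting on the left as multiplication by $y'\otimes y$. An element of a bimodule is \emph{central} if the two actions on it agree. Thus $\beta^{-1}$ is central.

Let $B_j$ be spanned by the $\omega_\pi$ which take exactly $j$ strings from the first block to the second. Then $H_{2k}=B_0\oplus\dots\oplus B_k$ as a bimodule, so the components $b_j$ of $\beta^{-1}$ are central. We find them in turn.

Expanding the $k^2$ factors $\sigma_i^{-1}=\sigma_i-z$ writes $\beta^{-1}$ as $\beta$ plus a combination of permutation braids of length less than $k^2$. None of these lies in $B_k$, so $b_k=\beta$.

For the other components we need one observation. Let $H$ be an algebra with a symmetrising trace and dual bases $\{\omega\},\{\omega^\vee\}$, and let $u\in H\otimes H$ satisfy $(y\otimes1)u=u(1\otimes y)$ for all $y$. Then
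\begin{equation}\label{free}
u=\sum\omega u_0\otimes\omega^\vee,\qquad u_0=({\rm id}\otimes\tr)(u).
\end{equation}
Indeed both sides give $yu_0$ when multiplied on the right by $1\otimes y$ and then mapped by ${\rm id}\otimes\tr$. With $H=\AAA$, this says that every central element of the free bimodule $\AAA\otimes\AAA$ is a norm. The same is then true in any direct summand of it.

Suppose that $0<j<k$, and put $\AAA_j=H_{k-j}\otimes H_j\otimes H_j\otimes H_{k-j}$. The shortest permutation braid in $B_j$ normalises $\AAA_j$, and the Mackey decomposition \cite{DJ} identifies $B_j$ with $\AAA\otimes_{\AAA_j}\AAA$, formed using this automorphism of $\AAA_j$. Since $\AAA_j$ is separable, the surjection $\AAA\otimes\AAA\to B_j$ splits. So $b_j$ is a norm.

Finally $b_0\in H_k\otimes H_k$ is given by (\ref{free}) with $H=H_k$. Here $u_0$ is the projection of $\beta^{-1}$ to $H_k\otimes1$ along the other permutation braids. Now $H_n=H_{n-1}\oplus H_{n-1}\sigma_{n-1}H_{n-1}$. Closing the last string in the plane multiplies the first summand by $\delta$, and takes $y\sigma_{n-1}y'$ to $v^{-1}yy'$. The projection to $H_{n-1}$ is therefore the limit as $v\to\infty$ of $\delta^{-1}$ times this closure. Closing the last $k$ strings of $\beta^{-1}$ gives the cable of a negative curl, which is $v^kD^{-1}$. As $v/\delta\to-z$ we get $u_0=(-z)^kD^{-1}$, and $b_0=(-z)^k\overline C$ by (\ref{mirror}).

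We have shown that $\beta^{-1}-\beta-(-z)^k\overline C$ is a norm. Apply the mirror map, which takes norms to norms by (\ref{mirror}).
\end{proof}

\begin{remark}
Working modulo norms is borrowed from Higman's criterion and the Brauer homomorphism in modular representation theory. The theorem says that, in this sense, $\beta$ obeys the quadratic relation of a single crossing.
\end{remark}

\section{Congruences for power sums}\label{cong}

Throughout this section $k\ge2$, $\epsilon=\an{k}$ and $\phi=\phi_k=P_k/\epsilon$. The next lemma holds in the skein of any neighbourhood of the components concerned together with a ball around the crossing.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] Switching a crossing between an undecorated component and one decorated by $\phi$ changes the link by a $k$-regular element.
\item[(b)] At a crossing of two components, $L_+*(\phi,\phi)-L_-*(\phi,\phi)\equiv_k k\,L_0*\phi$.
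\item[(c)] At a self-crossing, $K_+*\phi-K_-*\phi\equiv_k K_0*(P_k,P_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Morton's relation. For the others take the $k$-cable of the components, and write $\cl(\xi)$ for the result of placing $\xi\in H_{2k}$ at the crossing. Let $\xi$ be as in theorem \ref{crossing}, and put $\eta=\eta_k$.

In (b) the cables outside the crossing interchange the two blocks, so that $\cl((y'\otimes y)\xi')=\cl(\xi'(y\otimes y'))$ for all $\xi'$. We have $L_\pm*(\Psi_k,\Psi_k)=\cl(\beta^{\pm1}(\eta\otimes\eta))$. By (\ref{eta}),
\[
\cl(\NN(\xi)(\eta\otimes\eta))=z^{-2k}\cl(\xi)\equiv_k0.
\]
The term $z^kC$ contributes $L_0$ decorated by the closure of $z^k\eta\sum\omega_\pi\eta\omega_{\pi^{-1}}=\eta$. Hence
\[
L_+*(\Psi_k,\Psi_k)-L_-*(\Psi_k,\Psi_k)\equiv_kL_0*\Psi_k.
\]
Substitute (\ref{Psik}). By (a), the regular part of $\Psi_k$ contributes only regular terms on the left, and (b) follows.

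In (c) the blocks are preserved, so $\cl(\alpha\xi')=\cl(\xi'\alpha)$ for $\alpha\in\AAA$. We have $K_\pm*\Psi_k=\cl(\beta^{\pm1}(\eta\otimes1))$. The element $\xi_1=\sum_\rho(\omega_\rho\otimes1)\xi(1\otimes\omega_{\rho^{-1}})$ satisfies $(y\otimes1)\xi_1=\xi_1(1\otimes y)$, and so
\begin{align*}
\cl(\NN(\xi)(\eta\otimes1))&=\sum_\pi\cl\bigl(\xi_1(\omega_{\pi^{-1}}\eta\otimes\omega_\pi)\bigr)\\
&=\sum_\pi\cl\bigl(\xi_1(\omega_{\pi^{-1}}\eta\omega_\pi\otimes1)\bigr)=z^{-k}\cl(\xi_1)\equiv_k0.
\end{align*}
By (\ref{casimir}) the term $z^kC$ contributes $K_0$ decorated by
\[
\sum_{\lambda\vdash k}z^kg_\lambda\chi_\lambda(\eta)\,Q_\lambda\otimes Q_\lambda=\sum_{\lambda\vdash k}Q_\lambda\otimes Q_\lambda=\sum_{\nu\vdash k}\frac{P_\nu\otimes P_\nu}{\zz_\nu}\equiv_k\frac{P_k\otimes P_k}{k}.
\]
Now use (\ref{Psik}) again.
\end{proof}

\begin{lemma}\label{curl}
In $\CC$ we have $\tau(\phi)\equiv_k\psi_k(v^{-1})\,\phi$ and $A_m*\phi\equiv_k\psi_k(A_m/z)$.
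\end{lemma}

\begin{proof}
By \cite[corollary 14]{MM}, which is a case of (\ref{cable}), we have the sum over hooks
\[
T_m^1*P_k=v^{-k}\sum_{i+j=km-1}(-1)^js^{k(i-j)}Q_{(i|j)}.
\]
For any $u$, the Pieri rule shows that $(u-u^{-1})\sum_{i+j=n-1}(-1)^ju^{i-j}Q_{(i|j)}$ is the coefficient of $t^n$ in $\exp\sum_l(u^l-u^{-l})P_lt^l/l$, as in \cite[theorem 11]{MM}. Taking $u=s^k$ gives
\begin{equation}\label{expand}
\psi_k(v)\,T_m^1*(\epsilon P_k)=\sum_{\nu\vdash km}\frac1{\zz_\nu}\prod_i\{k\nu_i\}P_{\nu_i}.
\end{equation}
We reduce this modulo $\epsilon^2$ times $k$-regular elements.

Each factor $\{k\nu_i\}P_{\nu_i}$ is regular, and is $\epsilon$ times a regular element if $k\nmid\nu_i$. A partition of $km$ cannot have exactly one part not divisible by $k$. So only the partitions $\nu=k\lambda$, with $\lambda\vdash m$, survive.

The ratio $\{k^2n\}/\{kn\}=u^{k-1}+u^{k-3}+\dots+u^{1-k}$, where now $u=s^{kn}$, has zero derivative at $u=\pm1$. Its value is $(-1)^{(k-1)n}k$ when $s^2$ is a primitive $k$th root of unity. Thus $\{k^2n\}P_{kn}$ reduces to $k\psi_k(\{n\}P_n)$. Since $\zz_{k\lambda}=k^{l(\lambda)}\zz_\lambda$, equation (\ref{AP}) shows that (\ref{expand}) reduces to $\psi_k(zA_m)$. Dividing by $\epsilon^2$,
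\[
\psi_k(v)\,T_m^1*\phi\equiv_k\psi_k(A_m/z).
\]
The case $m=1$ is the first statement. The second follows, as $T_m^1$ is $A_m$ with one extra positive curl.
\end{proof}

For any link $L$ define
\[
\theta_1L=z^{-2}\check L,\qquad \theta_kL=\epsilon^{-2}\,L*(\epsilon P_k,\dots,\epsilon P_k).
\]
We may view $\theta_kL$ as $L$ with any one chosen component decorated by $\phi$ and all the others by the regular element $\epsilon P_k$. So lemmas \ref{local} and \ref{curl} apply to it.

\begin{theorem}\label{thread}
For every link $L$ in $F\times I$ we have $\theta_kL\equiv_k\psi_k(\theta_1L)$.
\end{theorem}

\begin{proof}
Let $d(L)$ be the difference of the two sides, modulo $k$-regular elements. At a self-crossing $d(L_+)-d(L_-)=d(L_0)$, by lemma \ref{local}(c) and (\ref{normal}).

At a crossing of two components $d(L_+)=d(L_-)$. Indeed, by lemma \ref{local}(b), $\theta_kL$ changes by $k\epsilon^2\theta_kL_0$ plus a regular element, and $\epsilon^2\theta_kL_0$ is regular. The other side changes by $\psi_k(\check L_0)$, which is integral.

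A positive curl multiplies $d(L)$ by $\psi_k(v^{-1})$, by lemma \ref{curl}. A split trivial circle multiplies it by $\psi_k(v^{-1}-v)$. By lemma \ref{reduce} and induction on the number of crossings we may therefore take $L$ to be standard.

In that case $\epsilon^2\theta_kL$ is a product of factors $A_m*(\epsilon P_k)$ and their reverses. By lemma \ref{curl}, each factor differs from the regular element $\psi_k(zA_m)$, or its reverse, by $\epsilon^2$ times a regular element. The product then differs from $\psi_k(\check L)$ in the same way.
\end{proof}

The last paragraph of the proof applies also to standard links in $\CC^{\otimes r}$.

\section{Decorating by admissible series}\label{decor}

Let $Y_1,\dots,Y_n$ be linear combinations of links lying in $n$ disjoint regions of $F\times I$. We call them \emph{parts}. For $J\subset\{1,\dots,n\}$ let $Y_J\in\Sk(F)$ be the union of the parts indexed by $J$. The \emph{cumulant} $\kappa(Y_1,\dots,Y_n)$ is the coefficient of $t_1\cdots t_n$ in
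\[
\log\sum_JY_J\prod_{i\in J}t_i,\qquad t_i^2=0.
\]
It is multilinear, and respects skein relations applied within the region of one part. We need two further properties.

First, suppose that $n\ge2$ and that each part lies in its own concentric layer of the solid tori around the $K_\gamma$. Then $Y_J=\prod_{i\in J}Y_i$, and so $\kappa=0$.

Second, suppose that a switch between the first two parts changes their union by $Y_0$, in a region missing the other parts. Then
\begin{equation}\label{merge}
\kappa\text{ changes by }\kappa(Y_0,Y_3,\dots,Y_n).
\end{equation}
To see this, let $Z$ be the sum over $J\subset\{3,\dots,n\}$, and let $Z_0$ be the same sum with $Y_0$ added to each union. The logarithm changes by $t_1t_2Z_0/Z$, while $Z_0/Z$ is also the coefficient of $t_0$ in $\log(Z+t_0Z_0)$.

\begin{lemma}\label{cumulant}
Let $L_1,\dots,L_n$ be disjoint links in $F\times I$, and let $k\ge2$.
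\begin{enumerate}
\item[(a)] $z^2\kappa(\theta_1L_1,\dots,\theta_1L_n)\in\SZ(F)$.
\item[(b)] If each $Y_i$ is either $L_i$ or $\theta_kL_i$, and $Y_i=L_i$ at least once, then $\kappa(Y_1,\dots,Y_n)\equiv_k0$.
\item[(c)] $\kappa(\theta_kL_1,\dots,\theta_kL_n)\equiv_kk^{n-1}\psi_k\bigl(\kappa(\theta_1L_1,\dots,\theta_1L_n)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, (a) and (b) are clear and (c) is theorem \ref{thread}.

Let $n\ge2$, and switch a crossing between two different links. The element $Y_0$ of (\ref{merge}) is as follows, where $L_0$ is the smoothing of their union.
\begin{itemize}
\item For two parts of type $\theta_1$ it is $\pm\theta_1L_0$.
\item For two parts of type $\theta_k$ it is $\pm k\theta_kL_0$ plus a regular element, by lemma \ref{local}(b).
\item If at least one of the two parts is undecorated, it is regular, by lemma \ref{local}(a).
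\end{itemize}
By the inductive hypothesis, the switch affects the truth of none of the three statements. In (c) both sides change by congruent amounts, because $k\cdot k^{n-2}=k^{n-1}$. We may therefore move each $L_i$ by its own isotopy, regardless of the others.

Move the links into disjoint horizontal slices, each a copy of $F\times I$. Within its slice, theorem \ref{basis} writes $L_i$ as an $\OO_k$-combination of standard links, and gives $\theta_1L_i=\sum c_S\,\theta_1S$ with $c_S\in R$. By theorem \ref{thread},
\[
\theta_kL_i=\sum\psi_k(c_S)\,\theta_kS+Y,
\]
where $Y$ is an $\OO_k$-combination of standard links in the slice.

Expand every part in this way. This reduces (a) and (b) to the case where each $L_i$ is isotopic to a standard link. It does the same for (c), once (b) has been used to discard the terms containing some $Y$. In that case move the links again, into separate layers of the solid tori around the $K_\gamma$. All the cumulants are then zero.
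\end{proof}

\begin{theorem}\label{admissible}
Let $L$ be a framed link with $r$ components in $F\times I$, where $F$ is any compact connected oriented surface. If $\Omega\in\CC^{\otimes r}[[x]]$ is admissible, then $L*\Omega\in\Sk(F)[[x]]$ is admissible.
\end{theorem}

\begin{proof}
We check the conditions of lemma \ref{test}. Decoration takes integral elements to integral elements, which gives (a).

Put $f=\log\Omega$. The element $L*f^n$ is the union of $n$ copies of $L*f$, in concentric layers around $L$. Let $\kappa_n$ be the cumulant of these $n$ parts. The usual relation between moments and cumulants gives
\[
\log(L*\Omega)=\sum_{n\ge1}\kappa_n/n!.
\]

By condition (b) for $\Omega$ we can write $f=\sum c_S\,\theta_1S$. Here $S$ runs over standard links in the $r$ annuli, $c_S\in\OO_1[[x]]$, and the sum is finite in each degree. Since $L*\theta_1S=\theta_1(L*S)$, lemma \ref{cumulant}(a) shows that $z^2\kappa_n$ is $1$-regular. This is (b).

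Let $k\ge2$. Condition (c) for $\Omega$, with the standard case of theorem \ref{thread}, gives
\[
f=\frac1k\sum\psi_k(c_S)\,\theta_kS+Y,
\]
where $Y$ is $k$-regular and $\psi_k(c_S)\in\OO_k[[x]]$. Substitute this in each of the $n$ parts, noting that $L*\theta_kS=\theta_k(L*S)$. The terms containing $Y$ are $k$-regular by lemma \ref{cumulant}(b). Lemma \ref{cumulant}(c) then gives
\[
\kappa_n\equiv_kk^{-n}k^{n-1}\psi_k(\kappa_n)=\psi_k(\kappa_n)/k,
\]
which is (c).
\end{proof}

\begin{corollary}\label{powers}
Let $L$ have components $K_1,\dots,K_r$. There are elements $W_{\bf M}\in\SZ(F)$, one for each sequence ${\bf M}=(M_1,\dots,M_r)$ of positive integers, such that
\[
\kappa(K_1*P_{M_1},\dots,K_r*P_{M_r})=\an{M_1}\cdots\an{M_r}\sum_{e\mid\gcd{\bf M}}\frac{e^{r-1}}{\{e\}^2}\,\psi_e(W_{{\bf M}/e}).
\]
\end{corollary}

\begin{proof}
The equations determine the $W_{\bf M}$ recursively, and we must show that they are integral. Take $r$ large sets of variables ${\bf x}_1,\dots,{\bf x}_r$, with power sums $p_j({\bf x}_i)$. Decorate $K_i$ by
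\begin{equation}\label{OV}
\Exp\bigl(p_1({\bf x}_i)P_1/z\bigr)=\exp\sum_j\phi_j\,p_j({\bf x}_i)/j=\sum_\lambda Q_\lambda\,s_\lambda[p_1({\bf x}_i)/z].
\end{equation}
This decoration is admissible, and hence so is the resulting series $Z$.

Now $z^2\Log Z$ is symmetric in each ${\bf x}_i$, so it is a combination of products of Schur functions with coefficients in $\SZ(F)$. Expand it in power sums, and let $W_{\bf M}$ be the coefficient of $\prod_ip_{M_i}({\bf x}_i)/M_i$. This is integral, since each $s_\lambda$ contains $p_M/M$ with coefficient $0$ or $\pm1$.

The corresponding coefficient in $\log Z$ is $\kappa(K_1*\phi_{M_1},\dots,K_r*\phi_{M_r})$. Comparing coefficients in $\log Z=\sum_e\psi_e(\Log Z)/e$ gives the formula.
\end{proof}

Up to any given degree, an admissible series on a surface is an admissible decoration of finitely many $K_\gamma$. So theorem \ref{admissible} shows that admissibility is preserved by every orientation-preserving embedding of one thickened surface in another. In particular it does not depend on the choice of the $K_\gamma$, although $\psi_k$ does.

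For a standard link $S$ with $l$ components, an integer $g\ge0$ and a monomial $u=(-v)^jx^\alpha$ with $\alpha\ne0$, put
\[
\Psi_{g,S}(u)=S*\exp\sum_{n\ge1}\frac{u^n}{n}\an{n}^{2g-2+l}\,P_n\otimes\dots\otimes P_n.
\]
Up to signs, this is Nakamura's series \cite{Nak} for the multiple covers of a curve of genus $g$ with boundary $S$.

\begin{corollary}\label{product}
The admissible series in $\Sk(F)[[x]]$ form a group under the stacking product. Order the triples $(u,g,S)$ in any way that refines the degree of $u$ in $x$. Then each admissible series is uniquely an ordered stacking product
\[
\prod\Psi_{g,S}(u)^{n(u,g,S)},\qquad n(u,g,S)\in{\bf Z},
\]
with finitely many non-zero exponents in each degree.
\end{corollary}

\begin{proof}
The series $\Psi_{g,S}(u)$ is admissible by theorem \ref{admissible}. So is the stacking product of two admissible series, since it is an admissible decoration of two copies of the $K_\gamma$.

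If an admissible series is $1+W/z^2$ plus terms of higher degree, with $W$ homogeneous, then $W$ is integral. Stacking with $\Exp(-W/z^2)$ removes this term, and repeating the process constructs an admissible inverse.

The elements $uz^{2g}\check S$ form a ${\bf Z}$-basis for the integral polynomials in $x$ without constant term, and $\Psi_{g,S}(u)$ begins $1+uz^{2g}\check S/z^2$. The exponents are therefore determined, and are integers, one degree at a time.
\end{proof}

\begin{remark}
Two links $L_\pm$ in any oriented $3$-manifold which differ at one crossing lie in a common thickened surface. For an admissible $\Omega$, the series $L_+*\Omega$ is thus $L_-*\Omega$ stacked with a product of integer powers of the $\Psi_{g,S}$. This is the multi-cover skein relation mentioned in the introduction.
\end{remark}

\section{Switching power sums}\label{switching}

Suppose that $L_+$ and $L_-$ are framed links in an oriented $3$-manifold, differing at a crossing between two components $a$ and $b$. A neighbourhood of these components and the crossing has the form $G\times I$. Here $G$ is a torus with one hole, on which $a$ and $b$ are simple curves meeting once, framed by $G$. An equation in $\Sk(G)$ holds in the ambient manifold, whatever decorations the other components carry.

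For coprime $m,n>0$ let $\gamma_{m,n}$ be the simple curve on $G$ homologous to $ma+nb$. Thus $\gamma_{1,1}=L_0$.

\begin{theorem}\label{switch}
There are elements $E_{M,N}\in\SZ(G)$ such that, for all $M,N\ge1$, with $d=\gcd(M,N)$, $M=md$ and $N=nd$,
\begin{multline*}
L_+*(P_M,P_N)-L_-*(P_M,P_N)\\
=\{MN\}\,\gamma_{m,n}*P_d+\sum_{e\mid d}e\,\frac{\an{M}\an{N}}{\{e\}^2}\,\psi_e(E_{M/e,N/e}).
\end{multline*}
If $M=1$ or $N=1$ then $E_{M,N}=0$. If $M,N\ge2$ then the sum is non-zero, and one coefficient of $E_{M,N}$ in the basis of theorem \ref{basis} takes the value $\pm1$ at $z=0$, $v=1$.
\end{theorem}

\begin{proof}
Call the left-hand side $D_{M,N}$. It is the difference between the cumulants of $L_+$ and $L_-$, so corollary \ref{powers} gives
\begin{equation}\label{DW}
D_{M,N}=\sum_{e\mid d}e\,\frac{\an{M}\an{N}}{\{e\}^2}\,\psi_e(W_{M/e,N/e})
\end{equation}
with $W_{M,N}\in\SZ(G)$.

Define $W^0_{M,N}$ by the same equations with $\{MN\}\gamma_{m,n}*P_d$ on the left. Since $\psi_e(\gamma_{m,n}*P_{d/e})=\gamma_{m,n}*P_d$, we have $W^0_{M,N}=w_{M,N}\,\gamma_{m,n}*P_d$ for some scalars $w_{M,N}$. On the closed torus $D_{M,N}=\{MN\}\gamma_{m,n}*P_d$, by \cite{MS}, and the same scalars solve (\ref{DW}) there. Corollary \ref{powers} for the closed torus then shows that $w_{M,N}P_d$ is an integral element of $\CC$. So $E_{M,N}=W_{M,N}-W^0_{M,N}$ is integral and satisfies the formula.

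When $M=1$ or $N=1$, Morton's relation gives $D_{M,N}=\{MN\}\gamma_{M,N}$, and so $E_{M,N}=0$.

Now let $M,N\ge2$. The class $a^Mb^N$ is not a proper power; let $K$ be its standard knot. For $Y\in\SZ(G)$ let $\ell(Y)$ be the coefficient of $\check K$ in $Y$, evaluated at $z=0$, $v=1$. Lemma \ref{reduce} and (\ref{normal}) show by induction that $\ell(\check L)=0$ when $L$ has two or more components. It follows that $\ell(\check L)=1$ for every knot $L$ in the class $a^Mb^N$.

We have $\{M\}\{N\}D_{M,N}=L_+*(zX_M,zX_N)-L_-*(zX_M,zX_N)$. For each of the $MN$ pairs of closed braids in $X_M$ and $X_N$ there are $MN$ crossings to switch, and each smoothing is a knot in the class $a^Mb^N$. Hence
\[
\ell\bigl([M][N]D_{M,N}\bigr)=M^2N^2.
\]

In the cyclic word of $\gamma_{m,n}$ one of the two letters never occurs twice in succession. So $\gamma_{m,n}$ is not in the class $a^Mb^N$, and the main term does not involve $\check K$. Nor do the terms with $e>1$, because $\psi_e$ multiplies the winding number in each factor $\CC$ by $e$. The remaining term of $[M][N]D_{M,N}$ is $\pm[M]^2[N]^2E_{M,N}$. So $\ell(E_{M,N})=\pm1$, and the sum is non-zero.
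\end{proof}

If $d=1$, or if $M$ or $N$ is prime, the sum in theorem \ref{switch} is the single term $\pm[M][N]E_{M,N}$. In particular, for a prime $p$,
\[
L_+*(P_p,P_p)-L_-*(P_p,P_p)=\{p^2\}\,L_0*P_p+[p]^2E_{p,p}.
\]
Every cyclotomic polynomial in $s^2$ dividing $\{p^2\}$ takes the value $0$ or $p$ at $s=1$. None of them divides $E_{p,p}$, since $\ell(E_{p,p})=\pm1$. So the modulus $[p]^2$ is best possible, and the left-hand side is not divisible by $\{p^2\}$.

For a self-crossing of a knot the relevant neighbourhood is $G'\times I$, where $G'$ is a disc with two holes.

\begin{theorem}\label{self}
There are elements $V_n\in\SZ(G')$, for $n\ge2$, such that for all $M\ge1$
\[
K_+*P_M-K_-*P_M=\an{M}\,K_0*(P_M,P_M)+\sum_{e\mid M,\ e<M}\frac{\an{M}}{\{e\}^2}\,\psi_e(V_{M/e}).
\]
\end{theorem}

\begin{proof}
Apply corollary \ref{powers}, with $r=1$, to $K_+$ and to $K_-$, and let $V_n$ be the difference of the two elements $W_n$. The ordinary skein relation gives $V_1=z^2K_0$. The components of $K_0$ are parallel to two different boundary curves of $G'$, so $\psi_M(V_1)=\{M\}^2K_0*(P_M,P_M)$. This accounts for the term with $e=M$.
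\end{proof}

\section{Examples}\label{examples}

The elements $E_{M,N}$ can be computed recursively from theorem \ref{switch}, but we have no closed formula for them in general. We give the first one, and then two special cases of the main theorem.

\begin{example}
Take $M=N=2$. Expanding $\beta=\sigma_2\sigma_1\sigma_3\sigma_2$ gives theorem \ref{crossing} in the form
\[
\beta-\beta^{-1}=z^2(1+\sigma_1\sigma_3)+z\,\NN(\sigma_1^{-1}\sigma_3^{-1}\sigma_2^{-1}).
\]
Now $X_2$ is the closure of $y=\sigma_1+\sigma_1^{-1}$, and $y+\sigma_1y\sigma_1=[2]^2\sigma_1$. Calculating as in lemma \ref{local}(b), we find
\[
D_{2,2}=z[2]^2J+z^2L_0*(zA_2+2A_1^2),
\]
where $J=\cl(\sigma_2^{-1})$ is the curve $a^2b^2$ drawn with one negative crossing. Since $\{4\}P_2=z[2]^2\overline A_2+z^2(zA_2+2A_1^2)$, it follows that
\[
E_{2,2}=z\,(J-L_0*\overline A_2).
\]
The two knots here lie in the classes $aabb$ and $abab$. They become isotopic when the hole in $G$ is filled, which gives the case $M=N=2$ of (\ref{hopf}).
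\end{example}

\begin{example}
Let $T$ be any knot pattern in the annulus. Corollary \ref{powers} has $W_1=zT$, and reads
\[
T*P_M=\psi_M(T)+\sum_{e\mid M,\ e<M}\frac{\an{M}}{\{e\}^2}\,\psi_e(W_{M/e})
\]
with each $W_n$ an integral element of $\CC$. So for every pattern, and not only for the torus patterns of (\ref{cable}), decoration by a power sum is a plethysm followed by corrections of a prescribed integral form.
\end{example}

\begin{example}
Let $F$ be the disc, so that $\SZ(F)=R$, and decorate a link with framings $f_1,\dots,f_r$ by (\ref{OV}). Replacing $(s,v)$ by $(-s,-v)$ turns $\psi_k$ into the usual substitution $s\mapsto s^k$, $v\mapsto v^k$. It also multiplies the invariant with colours $\lambda^1,\dots,\lambda^r$ by $(-1)^{\sum f_i|\lambda^i|}$. Theorem \ref{admissible} then says that the Schur coefficients of the plethystic logarithm of the signed generating series lie in $z^{-2}{\bf Z}[v^{\pm1},z^2]$. This is the framed LMOV theorem of \cite{LPZ}.
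\end{example}

\end{document}
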